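\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\bz}{\mathbb Z}
\newcommand{\Bfin}{\cb_{\rm fin}}
\newcommand{\dg}{d_{\rm geo}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}

\title{A Short Construction of the Spectral Triple\\ on the Sierpinski Solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aiello, Guido and Isola associated a semifinite spectral triple with the solenoid of a ramified self-covering of the Sierpinski gasket, and computed its dimension, integral and distance. A short, self-contained proof of their theorem is obtained by writing the trace as a sum of vector functionals, one for each edge length.

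\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 58B34; 28A80; 46L05; 46L51.
\end{abstract}

\section{Introduction}

This note gives a short proof of the main theorem of Aiello, Guido and Isola \cite[Theorem~6.7]{AGI}. The Sierpinski gasket is a ramified three-fold covering of itself, and iterating the covering produces a solenoid. The theorem says that the continuous functions on this solenoid carry a semifinite spectral triple of metric dimension $\log3/\log2$. Its noncommutative integral is a multiple of the Bohr--F{\o}lner mean, and its Connes distance restricts to the geodesic distance on the infinite gasket studied by Teplyaev \cite{Tep}. We prove all these statements for the same algebras, the same trace and the same Dirac operator.

The triple has two sources. Its Dirac operator is the discrete one of Guido and Isola \cite{GIdim,GInested}, which extends an example of Connes \cite{Connes} and reverses each edge of the fractal while dividing by its length. Its trace is an average over an exhaustion, as in the work of Roe \cite{Roe} on open manifolds and its developments \cite{CGI,GItrace}. Solenoids whose trace comes from a tensor product decomposition had been treated in \cite{AGIcov}, and the triple considered here was later lifted to a crossed product in \cite{AGIcross}. For other Dirac operators on noncommutative solenoids we refer to \cite{FLLP,FLP}.

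The proof in \cite{AGI}, which is the only one known to us, runs as follows. A groupoid of local isometries is analysed by reducing words in its generators. A weight is then defined on a hereditary cone of the $C^*$-algebra of geometric operators, is regularized, and is shown to be tracial by approximation with $\delta$-unitaries. The Dirac operator is carried to the GNS space through a notion of affiliation with a $C^*$-algebra, and its commutators are controlled by truncations and sesquilinear forms. Finally, the integral and the distance are deduced from the residue theorem of \cite{CPS} and from the results of \cite{GInested} on the compact gasket.

None of these steps is needed here. We average over the edges of one length $2^k$ at a time. This gives a \emph{bounded} positive functional, hence a GNS vector $\xi_k$, and the trace is
\[
\tau(x)=\sum_{k\in\bz}(\xi_k,x\xi_k).
\]
This formula defines a normal weight on the von Neumann algebra from the outset. It is tracial because a finite matrix and its adjoint have the same Hilbert--Schmidt norm. Moreover, the $\xi_k$ are eigenvectors of $|D|$, so the dimension and the Dixmier trace can be read off a numerical series. The distance formula is proved directly on the infinite gasket. Apart from basic facts on $C^*$- and von Neumann algebras, the only result we quote is that a trace is the integral of the generalized $s$-numbers.

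All the objects below are due to \cite{AGI}. So are two short computations, which we redo: the first assertion of Lemma~\ref{lem:psi} and the norm of the blocks in Proposition~\ref{prop:comm} appear in the proofs of Propositions~5.5 and~6.6 there. Traces given as sums of vector functionals are classical, and Pask and Rennie \cite{PR} used one to build semifinite spectral triples on graph algebras. For the distance we follow the usual plan of replacing paths by chains of edges and testing against a distance function, cf.\ \cite{CIL,Connes,GInested}.

The note has five sections. Section~\ref{sec2} fixes the notation for semifinite spectral triples and for the infinite gasket, and Section~\ref{sec3} treats the covering and the solenoid algebra. The trace is constructed in Section~\ref{sec4}, and the main theorem is stated and proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

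\subsection{Semifinite spectral triples}

Let $\cm$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. For $x\in\cm$ and $t>0$ set
\[
s_t(x)=\inf\{\|x(I-q)\|\colon q\in\cm\text{ a projection},\ \tau(q)\le t\},\qquad
\sigma_t(x)=\int_0^t s_u(x)\,du .
\]
The operator $x$ is \emph{$\tau$-compact} if $s_t(x)\to0$ as $t\to\infty$. For $x\ge0$ one has $\tau(x)=\int_0^\infty s_u(x)\,du$ \cite[Proposition~2.7]{FK}.

Suppose that $x\geq0$ commutes with a projection $q\in\cm$ and that $0<t=\tau(q)<\infty$. The definition gives $s_u(xq)\le s_u(x)\le s_u(xq)+\|x(I-q)\|$ for all $u$, and $s_u(xq)=0$ for $u\ge t$. Integrating over $(0,t)$, we get
\begin{equation}\label{eq:cut}
0\le\sigma_t(x)-\tau(xq)\le t\,\|x(I-q)\| .
\end{equation}

The logarithmic Dixmier trace $\tau_\omega$ is a linear functional on the ideal of those $x$ for which $\sigma_t(x)=O(\log t)$ as $t\to\infty$. On positive elements it equals $\Lim_\omega\sigma_t(x)/\log t$, where $\Lim_\omega$ is a suitable extension of the ordinary limit at infinity \cite{CPS,GIsing}.

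\begin{dfn}[\cite{CP}]
Let $\cm$ act on a separable Hilbert space, and let a unital $C^*$-algebra $\ca$ be faithfully represented in $\cm$. Let $\cl\subset\ca$ be a dense unital $*$-subalgebra and $D$ a self-adjoint operator affiliated with $\cm$. Then $(\cl,\cm,D)$ is an \emph{odd semifinite spectral triple} on $\ca$ if $(I+D^2)^{-1/2}$ is $\tau$-compact and every $a\in\cl$ preserves the domain of $D$, with $[D,a]$ extending to an element of $\cm$. Its \emph{metric dimension} is $\inf\{s>0\colon\tau((I+D^2)^{-s/2})<\infty\}$.
\end{dfn}

\subsection{The infinite Sierpinski gasket}

Let $v_0,v_1,v_2$ be the vertices of an equilateral triangle of side $1$, and let $w_i$ be the homothety of ratio $1/2$ centred at $v_i$. The gasket is the non-empty compact set $K$ with $K=\bigcup_iw_iK$. Put
\[
K_n=w_0^{-n}K,\qquad K_\infty=\bigcup_{n\ge0}K_n,\qquad d=\frac{\log3}{\log2},
\]
and let $\mu_d$ be the $d$-dimensional Hausdorff measure, normalized by $\mu_d(K)=1$. Each bounded subset of $K_\infty$ lies in some $K_n$.

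A \emph{cell} of size $2^{n-r}$ is a set $w_0^{-n}w_{i_1}\cdots w_{i_r}K$, and its \emph{vertices} are the images of $v_0,v_1,v_2$. A cell of size $2^k$ has diameter $2^k$ and measure $3^k$, and for $k\le n$ the set $K_n$ is the union of $3^{n-k}$ such cells. The triangles spanned by the cells of a given size belong to a single regular triangular tiling of the plane. Each cell contains the sides of its triangle, and distinct cells of equal size can meet only in a common vertex.

An \emph{edge} is an ordered pair $e=(e^-,e^+)$ of distinct vertices of a cell. Its length is $\ell(e)=|e^+-e^-|$, and it \emph{lies in} a set if both its endpoints do. We write $E_\infty$ for the set of all edges, and $E^k_m$ for the set of edges of length $2^k$ lying in $K_m$. The latter has $6\cdot3^{m-k}$ elements if $k\le m$, and is empty otherwise.

The geodesic distance $\dg(x,y)$ is the infimum of the Euclidean lengths of the paths in $K_\infty$ from $x$ to $y$. For a function $f$ on $K_\infty$ we set
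\[
L(f)=\sup_{e\in E_\infty}\frac{|f(e^+)-f(e^-)|}{\ell(e)} .
\]

\begin{lem}\label{lem:geo}
Let $x,y\in K_\infty$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] $|x-y|\le\dg(x,y)\le16\,|x-y|$.
\item[$(b)$] If $f$ is continuous and $L(f)<\infty$, then $|f(x)-f(y)|\le L(f)\,\dg(x,y)$.
\end{itemize}
\end{lem}

\begin{proof}
$(a)$ The first inequality is clear. Let $x$ lie in a cell $C_0$ of size $s$, and choose cells $C_0\supset C_1\supset\cdots\ni x$ with $C_j$ of size $2^{-j}s$. Since $C_j$ and $C_{j+1}$ share a vertex, any vertex of $C_0$ is joined to $x$ by a path that uses at most one side of each $C_j$. This path has length at most $2s$.

Given $x\ne y$, take $s=2^k$ with $2|x-y|<s\le4|x-y|$. Two tiles of side $s$ with no common vertex are at least $s\sqrt3/2$ apart. Hence cells of size $s$ containing $x$ and $y$ share a vertex, and $\dg(x,y)\le4s\le16|x-y|$.

$(b)$ Fix a path $\gamma\colon[0,1]\to K_\infty$ from $x$ to $y$ and an integer $k$. The path meets finitely many cells of size $2^k$; let $C_1$ be one that contains $x$. Given $C_j$, let $t_j$ be the last time at which $\gamma$ is in $C_j$, and put $z_j=\gamma(t_j)$. If $t_j<1$, one of the finitely many cells is visited at times decreasing strictly to $t_j$; call it $C_{j+1}$. It contains $z_j$ and differs from $C_1,\dots,C_j$. So the process stops with some $t_r=1$, and for $j<r$ the point $z_j$ is a common vertex of $C_j$ and $C_{j+1}$.

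In the chain $x=z_0,z_1,\dots,z_r=y$, every step has length at most $2^k$, and every step other than the first and the last is trivial or an edge. Therefore
\[
|f(x)-f(y)|\le L(f)\,\mathrm{length}(\gamma)+2\varepsilon(2^k),
\]
where $\varepsilon$ is the modulus of continuity of $f$ on the compact set $\gamma([0,1])$. Let $k\to-\infty$ and take the infimum over $\gamma$.
\end{proof}

\section{The ramified covering and the solenoid algebra}\label{sec3}

The set $K_{n+1}$ consists of the three cells $C^n_i=w_0^{-n-1}w_iK$, with $C^n_0=K_n$. For $i\ne j$, let $R^n_{i,j}\colon C^n_j\to C^n_i$ be the rotation about the common vertex that carries one cell onto the other. Both $R^n_{0,1}$ and $R^n_{0,2}$ send the point of $C^n_1\cap C^n_2$ to $v_0$. It follows that $R^n_{1,2}=R^n_{1,0}R^n_{0,2}$, and that
\[
p_n\colon K_{n+1}\to K_n,\qquad p_n=\mathrm{id}\ \text{ on }K_n,\qquad p_n=R^n_{0,i}\ \text{ on }C^n_i\quad(i=1,2),
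\]
is well defined and continuous. These are the covering maps, and the solenoid is their projective limit.

Let $q_n\colon K_\infty\to K_n$ be the continuous retraction that equals $p_n\circ\dots\circ p_{m-1}$ on $K_m$ for each $m>n$. By construction, $q_n=p_n\circ q_{n+1}$ and
\begin{equation}\label{eq:inv}
q_n\circ R^m_{i,0}=q_n\quad\text{on }K_m,\qquad m\ge n,\quad i=1,2 .
\end{equation}
The map $q_n$ sends each edge of length at most $2^n$ to an edge of the same length. A longer edge can be cut into consecutive edges of length $2^n$. Hence
\begin{equation}\label{eq:short}
\dg\big(q_n(e^+),q_n(e^-)\big)\le\ell(e),\qquad e\in E_\infty .
\end{equation}

The algebras $\ca_n=\{g\circ q_n\colon g\in C(K_n)\}\cong C(K_n)$ form an increasing sequence in $C_b(K_\infty)$, with inclusions induced by the $p_n$. The closure $\ca_\infty$ of their union is therefore the algebra of continuous functions on the solenoid. We put
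\[
\cl=\bigcup_{n\ge0}\{g\circ q_n\colon g\text{ is Lipschitz on }K_n\}.
\]
By Lemma~\ref{lem:geo}$(a)$, it does not matter whether the Euclidean or the geodesic distance is used here.

\begin{prop}\label{prop:dist}
The set $\cl$ is a dense unital $*$-subalgebra of $\ca_\infty$ on which $L$ is finite, and
\[
\sup\{|f(x)-f(y)|\colon f\in\cl,\ L(f)\le1\}=\dg(x,y),\qquad x,y\in K_\infty .
\]
The same holds with $L(f)=1$ in place of $L(f)\le1$.
\end{prop}

\begin{proof}
If $g$ has Lipschitz constant $c$ for $\dg$, then $L(g\circ q_n)\le c$ by \eqref{eq:short}. Together with Lemma~\ref{lem:geo}$(b)$, this shows that $\cl=\{f\in\bigcup_n\ca_n\colon L(f)<\infty\}$, which is a unital $*$-algebra. It is dense because Lipschitz functions are dense in each $C(K_n)$.

The inequality $\le$ is Lemma~\ref{lem:geo}$(b)$. For the converse, let $x\ne y$ lie in $K_n$ and take $f(z)=\dg(x,q_n(z))$. Then $f\in\cl$, $L(f)\le1$ and $f(y)-f(x)=\dg(x,y)$. The last equality forces $L(f)=1$, again by Lemma~\ref{lem:geo}$(b)$.
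\end{proof}

\section{The $C^*$-algebra of geometric operators and its trace}\label{sec4}

On $\ell^2(E_\infty)$, let $F$ be the unitary that reverses each edge, and let $\rho(f)e=f(e^+)e$ for $f\in\ca_\infty$. The representation $\rho$ is faithful because the vertices are dense in $K_\infty$. Let $P^k$ be the projection onto the span of the edges of length $2^k$, and $P_m$ the projection onto the span of the edges lying in $K_m$.

For $i=1,2$, the partial isometry $V_{m,i}$ sends an edge $e$ lying in $K_m$ to $R^m_{i,0}(e)$, and annihilates the other edges. Thus $V_{m,i}^*V_{m,i}=P_m$. Set
\[
\cb_n=\{V_{m,i},V_{m,i}^*\colon m\ge n,\ i=1,2\}',\qquad
\Bfin=\bigcup_{n\ge0}\cb_n,\qquad \cb_\infty=\overline{\Bfin}^{\,\|\cdot\|}.
\]
The $C^*$-algebra $\cb_\infty$ is the algebra of \emph{geometric operators}. Clearly $F,P^k\in\cb_0$, and $\rho(\ca_n)\subset\cb_n$ by \eqref{eq:inv}. The elements of $\cb_n$ commute with $P_m$ for $m\ge n$.

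\begin{lem}\label{lem:psi}
For $k\in\bz$ and $T\in\cb_n$, the number
\begin{equation}\label{eq:psi}
\psi_k(T)=3^{-m}\sum_{e\in E^k_m}(e,Te)
\end{equation}
is the same for all $m\ge\max(n,k)$. It defines a positive functional $\psi_k$ on $\cb_\infty$ with $\psi_k(I)=\psi_k(P^k)=6\cdot3^{-k}$, and
\begin{equation}\label{eq:sym}
\psi_k(T^*P^jT)=\psi_j(TP^kT^*),\qquad T\in\Bfin,\quad j,k\in\bz .
\end{equation}
\end{lem}

\begin{proof}
Let $m\ge\max(n,k)$. The set $E^k_{m+1}$ is the disjoint union of $E^k_m$, $V_{m,1}E^k_m$ and $V_{m,2}E^k_m$, and $(V_{m,i}e,TV_{m,i}e)=(e,Te)$ for $e\in E^k_m$. So the sum in \eqref{eq:psi} triples when $m$ increases by one. On $\Bfin$ the functional $\psi_k$ is positive and has norm $\psi_k(I)=\psi_k(P^k)=6\cdot3^{-k}$, so it extends to $\cb_\infty$.

If $T\in\cb_n$ and $m\ge\max(n,j,k)$, then $T$ and $T^*$ commute with $P_m$. Hence both sides of \eqref{eq:sym} equal
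\[
3^{-m}\sum_{e\in E^k_m}\ \sum_{e'\in E^j_m}|(e',Te)|^2 .\qedhere
\]
\end{proof}

We define the weight $\tau=\sum_{k\in\bz}\psi_k$ on $\cb_\infty^+$. Let $(\ch,\pi)$ be the direct sum of the GNS representations of the $\psi_k$, and let $\xi_k$ be the cyclic vector of the $k$-th summand. Put
\[
\cm=\pi(\cb_\infty)'',\qquad Q^k=\pi(P^k).
\]
The projections $Q^k$ are mutually orthogonal. Since $\psi_k(P^k)=\psi_k(I)$, we have $Q^k\xi_k=\xi_k$, and so $Q^j\xi_k=0$ for $j\ne k$.

\begin{prop}\label{prop:trace}
\leavevmode
\begin{itemize}\itemsep=0pt
\item[$(a)$] The space $\ch$ is separable, $\pi$ is faithful, and $\sum_kQ^k=I$ strongly.
\item[$(b)$] The formula $\bar\tau(x)=\sum_k(\xi_k,x\xi_k)$, $x\in\cm^+$, defines a normal semifinite faithful trace on $\cm$.
\item[$(c)$] The representation $\pi$ is the GNS representation $\pi_\tau$ of $\tau$, and $\bar\tau$ is the only normal trace on $\cm$ with $\bar\tau\circ\pi=\tau$.
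\end{itemize}
\end{prop}

\begin{proof}
$(a)$ For $T\in\cb_n$ and $m\ge\max(n,k)$,
\begin{equation}\label{eq:norm}
\|\pi(T)\xi_k\|^2=3^{-m}\sum_{e\in E^k_m}\|Te\|^2 .
\end{equation}
Thus $\pi(\cb_n)\xi_k$ embeds isometrically in a finite sum of copies of $\ell^2(E_\infty)$. These countably many spaces are total in $\ch$, so $\ch$ is separable. If $T\in\cb_n$ and $\pi(T)=0$, then \eqref{eq:norm} gives $Te=0$ for every edge. So $\pi$ is injective, hence isometric, on each $C^*$-algebra $\cb_n$, and by density it is isometric on $\cb_\infty$. Finally, applying \eqref{eq:norm} to $P^jT$ and summing over $j$ gives $\sum_j\|Q^j\pi(T)\xi_k\|^2=\|\pi(T)\xi_k\|^2$. Hence the projection $\sum_jQ^j$ fixes a total set of vectors.

$(b)$ Being a sum of positive vector functionals, $\bar\tau$ is a normal weight. Equation \eqref{eq:sym} says that
\[
\|Q^jx\xi_k\|=\|Q^kx^*\xi_j\|
\]
for $x\in\pi(\Bfin)$. Both sides are continuous in the strong$^*$ topology, and a unital $*$-algebra of operators is strong$^*$ dense in its bicommutant \cite[Theorems~II.3.9 and~II.4.8]{Tak}. So the equality holds for all $x\in\cm$, and by $(a)$
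\[
\bar\tau(x^*x)=\sum_{j,k}\|Q^jx\xi_k\|^2=\sum_{j,k}\|Q^kx^*\xi_j\|^2=\bar\tau(xx^*).
\]
Thus $\bar\tau$ is a trace. It is semifinite because $I$ is the sum of the projections $Q^k$, each of finite trace. If $\bar\tau(x^*x)=0$, then for every $y\in\cm$
\[
\sum_k\|xy\xi_k\|^2=\bar\tau(xyy^*x^*)\le\|y\|^2\,\bar\tau(xx^*)=0 .
\]
The vectors $y\xi_k$ are total, so $x=0$.

$(c)$ The GNS space of $\tau$ is the completion of $\{T\in\cb_\infty\colon\tau(T^*T)<\infty\}$ for the norm $\tau(T^*T)^{1/2}$. The map $T\mapsto\bigoplus_k\pi(T)\xi_k$ is isometric for this norm and intertwines left multiplication with $\pi$. Its range is dense, since it sends $TP^k$ to $\pi(T)\xi_k$ for every $T\in\cb_\infty$.

A normal trace $\tau'$ with $\tau'\circ\pi=\tau$ satisfies $\tau'(x)=\sum_k\tau'(Q^kxQ^k)$ for $x\ge0$, by $(a)$. Each summand is a bounded normal functional of $x$, and so is determined by its values on $\pi(\cb_\infty)$. Hence $\tau'=\bar\tau$.
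\end{proof}

\begin{rem}\label{rem:same}
We check that these are the algebras and the trace of \cite{AGI}.

There, $\cb_n$ is the commutant of the partial isometries induced by all compositions of rotations $R^m_{i,j}$ whose domain is a cell of size at least $2^n$. Such a composition can only involve factors with $m\ge n$, since the domain of $R^m_{i,j}$ has diameter $2^m$. As $R^m_{1,2}=R^m_{1,0}R^m_{0,2}$, the partial isometry it induces is a product of operators $V_{m,i}$ and $V_{m,i}^*$ with $m\ge n$. So the two commutants agree. Likewise, $\ca_n$ is realized there as the bounded continuous functions invariant under the compositions whose domain is a cell of size $2^n$. This invariance amounts to $f=f\circ q_n$.

The trace of \cite{AGI} is $\sup_p\varphi_p$, where $\varphi_p$ is the bounded positive functional
\[
\varphi_p(T)=\lim_{m\to\infty}\frac{\tr(P_mP^{-p,\infty}TP^{-p,\infty})}{\mu_d(K_m)},\qquad P^{-p,\infty}=\sum_{k\ge-p}P^k .
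\]
For $T\in\cb_n$ and $m\ge n$, the quotient equals $\sum_{k=-p}^m\psi_k(T)$. Hence $\varphi_p=\sum_{k\ge-p}\psi_k$ on $\Bfin$, and by continuity on $\cb_\infty$. Therefore $\sup_p\varphi_p=\tau$.
\end{rem}

\section{The semifinite spectral triple on $\ca_\infty$}\label{sec5}

From now on we write $\tau$ for $\bar\tau$, and $F$, $\rho(f)$ for their images under $\pi$. These operators commute with every $Q^k$.

\begin{dfn}
On $\ch=\bigoplus_kQ^k\ch$, the Dirac operator is the direct sum
\[
D=\sum_{k\in\bz}2^{-k}FQ^k,\qquad\text{with domain }\Big\{\eta\in\ch\colon\sum_k4^{-k}\|Q^k\eta\|^2<\infty\Big\}.
\]
\end{dfn}

This operator is self-adjoint. It is affiliated with $\cm$, because its spectral projections are sums of the projections $\frac12(I\pm F)Q^k$. It is also the operator of \cite{AGI}. There one starts from $D'=\sum_k2^{-k}FP^k$ on $\ell^2(E_\infty)$, and takes the operator on $\ch$ whose functional calculus is $h\mapsto\pi(h(D'))$, $h\in C_0(\mathbb R)$. But $\pi(h(D'))Q^k=h(2^{-k}F)Q^k$ for all $k$, so $\pi(h(D'))=h(D)$.

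\begin{prop}\label{prop:comm}
For $f\in\cl$, the operator $\rho(f)$ preserves the domain of $D$, and $[D,\rho(f)]$ extends to an element of $\cm$ of norm $L(f)$.
\end{prop}

\begin{proof}
The domain is preserved because $\rho(f)$ commutes with the $Q^k$. On it, $[D,\rho(f)]$ is the direct sum of the blocks $2^{-k}[F,\rho(f)]Q^k\in\cm$. Since $\pi$ is isometric, their norms can be computed on $\ell^2(E_\infty)$, where $[F,\rho(f)]e=(f(e^+)-f(e^-))Fe$. So the $k$-th block has norm $\sup_{\ell(e)=2^k}|f(e^+)-f(e^-)|/\ell(e)$. The direct sum therefore belongs to $\cm$ and has norm $L(f)$.
\end{proof}

Consider the states $M_k(f)=\frac{3^k}{6}\psi_k(\rho(f))$ on $\ca_\infty$. Since $|D|\xi_k=2^{-k}\xi_k$, the definition of the trace gives
\begin{equation}\label{eq:series}
\tau\big(\rho(f)h(|D|)\big)=6\sum_{k\in\bz}3^{-k}\,h(2^{-k})\,M_k(f)
\end{equation}
for every $f\in\ca_\infty^+$ and every bounded Borel function $h\ge0$.

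\begin{lem}\label{lem:mean}
For $f\in\ca_\infty$, the two limits
\[
M(f):=\lim_{k\to-\infty}M_k(f)=\lim_{m\to\infty}\frac1{\mu_d(K_m)}\int_{K_m}f\,d\mu_d
\]
exist and agree. If $f\in\ca_n$, the average over $K_m$ equals $M(f)$ for every $m\ge n$.
\end{lem}

\begin{proof}
Let $f\in\ca_n$, $m\ge n$ and $k\le m$. Each vertex of a cell is the target of two of its six edges, so \eqref{eq:psi} reads
\[
M_k(f)=\frac1{\mu_d(K_m)}\sum_C\mu_d(C)\cdot\frac13\sum_{v\text{ vertex of }C}f(v),
\]
where $C$ runs over the cells of size $2^k$ in $K_m$. This is a Riemann sum, and by uniform continuity it tends to the average of $f$ over $K_m$ as $k\to-\infty$. This proves the lemma on $\bigcup_n\ca_n$. Both sequences consist of states, so the equality of the limits extends to $\ca_\infty$ by density.
\end{proof}

\begin{thm}[{\cite[Theorem~6.7]{AGI}}]\label{thm:main}
The triple $(\cl,\pi_\tau(\cb_\infty)'',D)$ is an odd semifinite spectral triple on $\ca_\infty$, with the following properties.
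\begin{itemize}\itemsep=0pt
\item[$(a)$] Its metric dimension is $d=\log3/\log2$.
\item[$(b)$] The formula $\oint f=\tau_\omega\big(\rho(f)(I+D^2)^{-d/2}\big)$ defines a finite trace on $\ca_\infty$, which is a multiple of the Bohr--F{\o}lner mean:
\[
\oint f=\frac6{\log3}\,\lim_{n\to\infty}\frac1{\mu_d(K_n)}\int_{K_n}f\,d\mu_d,\qquad f\in\ca_\infty .
\]
For $f\in\ca_n$ one has $\displaystyle\oint f=\frac6{\log3}\,\frac1{\mu_d(K_n)}\int_{K_n}f\,d\mu_d$.
\item[$(c)$] The Connes distance on the states of $\ca_\infty$,
\[
d_D(\varphi,\varphi')=\sup\{|\varphi(f)-\varphi'(f)|\colon f\in\cl,\ \|[D,\rho(f)]\|=1\},
\]
satisfies $d_D(\delta_x,\delta_y)=\dg(x,y)$ for all $x,y\in K_\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Put $\Delta=(I+D^2)^{-1/2}=\sum_k(1+4^{-k})^{-1/2}Q^k$ and $\Pi_p=\sum_{k\ge-p}Q^k$ for $p\geq0$. Then
\begin{equation}\label{eq:tail}
t_p:=\tau(\Pi_p)=6\sum_{k\ge-p}3^{-k}=3^{p+2},\qquad \|\Delta(I-\Pi_p)\|\le2^{-p-1}.
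\end{equation}
So $s_t(\Delta)\le2^{-p-1}$ for $t\ge t_p$, and $\Delta$ is $\tau$-compact. The other requirements for a spectral triple are contained in Propositions~\ref{prop:dist}, \ref{prop:trace} and~\ref{prop:comm}.

$(a)$ By \eqref{eq:series}, $\tau(\Delta^s)=6\sum_k3^{-k}(1+4^{-k})^{-s/2}$ for $s>0$. The part with $k\ge0$ always converges. As $k\to-\infty$, the general term is asymptotic to $(3/2^s)^{|k|}$. So the sum is finite exactly when $s>d$.

$(b)$ Let $f\in\ca_\infty^+$. The operator $T=\rho(f)\Delta^d$ is positive and commutes with $\Pi_p$. Since $2^d=3$, \eqref{eq:tail} gives $t_p\|T(I-\Pi_p)\|\le3\|f\|$. By \eqref{eq:cut} and \eqref{eq:series},
\[
\sigma_{t_p}(T)=\tau(T\Pi_p)+O(1)=6\sum_{k\ge-p}(1+4^k)^{-d/2}M_k(f)+O(1),\qquad p\to\infty .
\]
The terms with $k\ge0$ have a finite sum, and by Lemma~\ref{lem:mean} the general term tends to $M(f)$ as $k\to-\infty$. Taking Ces\`aro means, $\sigma_{t_p}(T)/p\to6M(f)$. Since $\sigma_t(T)$ is non-decreasing in $t$ and $\log t_p=(p+2)\log3$, it follows that
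\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac{\sigma_t(T)}{\log t}=\frac6{\log3}\,M(f).
\end{equation}
By linearity, $\oint f$ is defined for every $f\in\ca_\infty$ and equals $\frac6{\log3}M(f)$. This is a multiple of a state on a commutative algebra, hence a finite trace. Lemma~\ref{lem:mean} gives the two formulas.

$(c)$ By Proposition~\ref{prop:comm}, $\|[D,\rho(f)]\|=L(f)$ for $f\in\cl$. The claim is then Proposition~\ref{prop:dist}.
\end{proof}

\begin{rem}
The limit in \eqref{eq:limit} is an ordinary one, so the choice of $\omega$ plays no role. The ramification plays none either, once the maps $p_n$ are known to be continuous. Indeed, for $k\le m$ the map $p_m$ is exactly three-to-one from $E^k_{m+1}$ onto $E^k_m$. The long edges that appear at each new stage of the tower belong to other values of $k$, and so they do not disturb the average \eqref{eq:psi}. This is why it pays to treat one length at a time.
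\end{rem}

\end{document}
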